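# The Symplectic Classification of Semi-Fano Toric Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify compact semi-Fano toric manifolds up to symplectomorphism, in every dimension. Two of them are symplectomorphic exactly when they have the same small quantum cohomology, Chern classes and symplectic class. They are then deformation equivalent, and are related by mutations and by Cremona moves along del Pezzo surfaces.

## 1 Introduction

Delzant's theorem classifies symplectic toric manifolds together with their torus actions. Once the action is forgotten, different polytopes can give the same symplectic manifold, as happens for $\mathbb P^1\times\mathbb P^1$ and the Hirzebruch surface $\mathbb F_2$. Deciding when this occurs is a basic problem in toric symplectic geometry.

A closed symplectic manifold has finitely many toric structures [14, 18], and dimension four is studied in detail in [15]. In higher dimensions, McDuff [18] treated manifolds with the cohomology of a product of two projective spaces, and Pabiniak–Tolman [19] treated a class of Bott manifolds. Recently Y. Cho [5] answered a question of McDuff by proving that there is at most one *Fano* toric structure. As he notes, his criterion fails for *semi-Fano* manifolds, those with $c_1$ nef. Toric threefolds of this kind which deform to Fano manifolds were classified by Sato [21].

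In this paper we solve the problem for semi-Fano toric manifolds. The two operations in the statement are defined in Section 3.

**Theorem 1.1** (symplectic Torelli theorem). *Let $(X,\omega)$ and $(X',\omega')$ be compact semi-Fano toric Kähler manifolds. Let $\varphi\colon H^*(X';\mathbb Z)\to H^*(X;\mathbb Z)$ be a graded ring isomorphism with $\varphi[\omega']=[\omega]$. The following are equivalent.*

1. *$\varphi$ is induced by a symplectomorphism.*
2. *$\varphi$ preserves the Chern classes and the small quantum product, with its Novikov variables.*
3. *For some, or equivalently every, generic class that is Kähler on both manifolds, finitely many mutations and Cremona moves carry the toric divisor classes of $X$ to those of $X'$.*
4. *$\varphi$ is parallel transport along a chain of smooth deformations on which $[\omega]$ stays Kähler.*

Cremona moves do not change the fan polytope, so we obtain the following.

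**Corollary 1.2.** *The fan polytopes of the semi-Fano toric structures on a closed symplectic manifold form a single class under mutation. A semi-Fano toric structure admitting no nontrivial move is the only semi-Fano one, up to equivalence.*

Cremona moves cannot be omitted. Example 7.1 gives a six-manifold with exactly $15$ semi-Fano toric structures and no mutation. Toric structures with $c_1$ not nef are not considered here.

The proof uses the fact that corrections to the mirror map are confined to faces of the fan polytope, where the geometry is toric Calabi–Yau [3, 4, 10]. From this and Iritani's formula for the central charge [13], we recover a symmetrized volume function (Section 4). The poles of its Laplace transform are minuscule weights of a root system, and this leaves a short list of possibilities (Sections 5 and 6).

## 2 Preparation

### 2.1 Semi-Fano toric manifolds

#### 2.1.1 Divisors and volumes

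We refer to [6] for toric geometry. Let $X$ be a semi-Fano projective toric manifold of dimension $n\ge2$, with dual lattices $N$ and $M$. The convex hull $P$ of the primitive ray generators is reflexive, and these generators form the set $\mathcal A=\partial P\cap N$. We have
$$H^2(X;\mathbb Z)=\mathbb Z^{\mathcal A}/M,\qquad \mathbb L:=H_2(X;\mathbb Z)=\ker(\mathbb Z^{\mathcal A}\to N).$$
Let $\epsilon_b$ be the standard basis vectors and $D_b$ the toric divisor classes. The coordinates of $d\in\mathbb L$ are the numbers $D_b\cdot d$. Each $D_b$ is primitive. A real class $\eta$ is *generic* if $\eta\cdot d\neq0$ for all $d\in\mathbb L\setminus0$.

A *list* $\mathbf D$ is a finite multiset which generates a lattice and lies in an open half-space. It determines a graded polynomial ring $S(\mathbf D)$ and GIT quotients $X(\mathbf D,\eta)$. Let $\operatorname{vol}_{\mathbf D}$ be the density of the push-forward of Lebesgue measure on the positive orthant. It is polynomial away from the *walls*, the cones of codimension one generated by sublists. For the list $(D_b)$, it is the volume of
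$$\Delta(\omega)=\{m\in M_{\mathbb R}\mid \langle m,b\rangle+\omega_b\ge0\text{ for all }b\},$$
where $(\omega_b)$ is any lift of $\omega$. We need two known facts.

**(F1)** [11] Near a general point of a wall in $\gamma^\perp$, put $r=\omega\cdot\gamma$ and $J=\{b\mid D_b\cdot\gamma\ne0\}$. The polynomials on the sides $\pm r>0$ satisfy
$$\operatorname{vol}_+-\operatorname{vol}_-=\nu\,\frac{r^{|J|-1}}{\prod_{b\in J}D_b\cdot\gamma}+O(r^{|J|}),\qquad \nu>0.$$

**(F2)** Let $\omega$ be nef and big on a projective simplicial toric variety. The kernel of $D\mapsto D\omega^{n-2}$ is spanned by the $D_b$ with $b$ outside the $2$-skeleton of the normal fan of $\Delta(\omega)$. This is the equality case of Minkowski's quadratic inequality; see [22, Lemmas 2.3, 2.5 and Theorem 2.13].

#### 2.1.2 Long edges and the Weyl group

An edge of $P$ with lattice points $b_0,\dots,b_l$ is *long* if $l\ge2$. We then call $b_1,\dots,b_{l-1}$ *edge points*. All other points of $\mathcal A$ are *nodes*, and a node is *deep* if it is not a vertex of $P$. The nodes and long edges form a graph $\Gamma$ without multiple edges.

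An edge point $b_i$ gives a *root* $D=D_{b_i}$, a *coroot* $C=\epsilon_{b_{i-1}}-2\epsilon_{b_i}+\epsilon_{b_{i+1}}$, and a reflection
$$\omega\mapsto\omega+(\omega\cdot C)D.$$
On lifts, this reflection exchanges two consecutive increments of $\omega$ along the edge. These reflections generate a product $W$ of symmetric groups, one for each long edge. Let $R$ be its root system.

By (F2), the classes of the deep points span the kernel $E$ of multiplication by $c_1^{n-2}$. For an edge point, $Dc_1^{n-2}$ is a positive multiple of $C$, the class of a general contracted curve in $D$. Thus a root determines its coroot.

A class is *dominant* if it is convex along all long edges. Let $\omega^+$ be the dominant element of $W\omega$. The *symmetrized volume* is
$$V(\omega)=\operatorname{vol}(\omega^+).$$
Lowering $\omega$ to its convex hull along each edge does not change $\Delta(\omega)$. Hence
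$$\operatorname{vol}(\omega)=\max\Big\{V(\omega')\ \Big|\ \omega'=\omega-\!\!\sum_{b\text{ edge point}}\!\!t_bD_b\text{ is dominant},\ t_b\ge0\Big\}.\tag{2.1}$$

### 2.2 The central charge according to [13]

Let $\widehat\Gamma_X$ be the Gamma class and $J_X$ the small $J$-function. For $\operatorname{Re}\tau$ far out in the Kähler cone, put
$$\mathcal Z(\tau)=\int_X\widehat\Gamma_X\,J_X(-\tau,-1).$$
Since divisors generate the cohomology, $\mathcal Z$ is determined by the Chern classes and the small quantum product.

Put $\Omega_b=\{d\in\mathbb L\mid c_1\cdot d=0,\ d_b<0,\ d_{b'}\ge0\text{ for }b'\ne b\}$. Such a class writes $b$ as a convex combination, so it is supported on the smallest face $F(b)$ of $P$ containing $b$. The mirror correction attached to $b$ is a sum over $\Omega_b$ and therefore depends only on this face, as in [3, 4, 10]. It equals
$$g_b(c)=\text{constant term of }\ \log\Big(1+\sum_{b'\in F(b)\cap\mathcal A,\ b'\ne b}\frac{c_{b'}}{c_b}z^{b'-b}\Big).$$

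**Theorem 2.1** ([9], [13, Theorem 4.14]). *Near the large radius limit, if $\tau=-\sum_b(\log c_b+g_b(c))D_b$, then*
$$\mathcal Z(\tau)=Z(c):=\int_{\mathbb R_{>0}^n}\exp\Big(-\sum_bc_bz^b\Big)\frac{dz}{z}.$$

## 3 Geometric constructions

Fix a generic Kähler class $\eta$ on $X$. A move replaces the list $\mathbf D=(D_b)$ by another list in $H^2(X;\mathbb Z)$.

### 3.1 The two moves

A *string* is an arithmetic progression in $\mathcal A$, possibly a single point. A *parallel family* consists of at least two disjoint strings with the same common difference and the same sum $H$ of divisor classes. The difference of the indicator functions of two such strings lies in $M$. So each string is a vertex or an entire edge of $P$.

Number all the steps of the strings by $j=1,\dots,l$. Let $\alpha_j$ be the sum of the classes preceding step $j$ in its string, and put $\beta_j=H-\alpha_j$. Comparing steps $j$ and $k$ gives a class $C_{jk}\in\mathbb L$ with
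$$\alpha_i\cdot C_{jk}=\delta_{ij}-\delta_{ik},\qquad H\cdot C_{jk}=0,\qquad D_b\cdot C_{jk}=0\ \text{ off the strings}.\tag{3.1}$$

**Definition 3.1.** Redistribute the steps among the strings. Order each new string so that $\eta\cdot C_{jk}>0$ when $j$ precedes $k$. Give a string with steps $j_1,\dots,j_p$ the classes
$$\alpha_{j_1},\ \alpha_{j_2}-\alpha_{j_1},\ \dots,\ \alpha_{j_p}-\alpha_{j_{p-1}},\ \beta_{j_p},$$
or the single class $H$ if $p=0$. Keep the other classes. The result is a *mutation* of $\mathbf D$.

For two strings this is a mutation of width two in the sense of [2, 12]; compare also [19].

Next let $S$ be a toric weak del Pezzo surface of degree $3$, $4$ or $5$. A *slice* of type $S$ is a subset $B\subset\mathcal A$ together with a linear map $N\to\mathbb Z^2$ that sends $B$ bijectively to the ray generators of $S$ and sends the rest of $\mathcal A$ to $0$. It induces $\iota\colon\operatorname{Pic}S\to H^2(X;\mathbb Z)$, matching toric divisors.

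A root of $S$ is a class $C$ with $C^2=-2$ and $K_S\cdot C=0$. It *lifts* if the corresponding relation among the rays of $S$ also holds in $B$. It then defines $\widetilde C\in\mathbb L$ and a reflection $\omega\mapsto\omega+(\omega\cdot\widetilde C)\iota(C)$. We require that all $(-2)$-curves lift.

**Definition 3.2.** Let $g$ be a product of such reflections, with $g\eta$ positive on the lifted $(-2)$-curves. Replacing $\mathbf D$ by $g^{-1}\mathbf D$ is a *Cremona move*.

### 3.2 The moves are deformations

**Lemma 3.3.** *Let $g$ be in the Weyl group of $K_S^\perp$. Suppose that some class and its image under $g$ are both positive on the $(-2)$-curves. Then there is a smooth family of surfaces over a connected curve, with fibre $S$ at two points $0,1$, whose parallel transport is $g$. If $F$ and $gF$ are non-negative on the $(-2)$-curves, then $h^0(F)$ is constant on a neighbourhood of $\{0,1\}$. In particular, $V_S$ is invariant under the Weyl group of $K_S^\perp$.*

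*Proof.* We use standard facts on weak del Pezzo surfaces [8]. Adding a multiple of $-K_S$ and perturbing, we find a general class $A$ with $A$ and $gA$ ample. An exceptional class of least $A$-degree is an irreducible curve. Contract such curves successively until the Picard rank is $3$. Then contract the two disjoint exceptional classes in order of degree.

This presents $S$ as an iterated blow-up of $\mathbb P^2$, with a basis of $\operatorname{Pic}S$ that depends only on the lattice, $K_S$ and $A$. The basis for $gA$ is its image under $g$. Iterated blow-ups form an irreducible family, and we take a curve through these two presentations.

Now work near either special fibre. If $F\cdot C<0$ for a $(-1)$-curve $C$, then $C$ is a fixed component on all nearby fibres. Subtract it until $F\cdot C=0$, and contract it in the family. The $(-2)$-curves of the contraction are disjoint from $C$, so we may use induction. If there is no such $C$, then $F$ is nef or not effective. Vanishing and semicontinuity give the claim. ∎

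**Proposition 3.4.** *Let $\mathbf D'$ be obtained by a move. Then $X'=X(\mathbf D',\eta)$ is a semi-Fano toric manifold with divisor list $\mathbf D'$, and $\eta$ is Kähler on it. Moreover $X$ and $X'$ are fibres of a smooth projective family of weak Fano manifolds over a connected curve, with parallel transport the identity of $H^2$.*

*Proof.* Let $\sigma$ be the sum of $\mathbb R_{\ge0}c_1$ and a small open convex cone around $\eta$. We construct an algebra $\bigoplus_{L\in\sigma}\mathcal R_L$ over the semi-local ring of two points $0,1$ of a smooth curve. Each $\mathcal R_L$ will be finite free, with fibres $S(\mathbf D)_L$ and $S(\mathbf D')_L$.

For a mutation, let step $j$ lie in string $\pi(j)$ before the move and in $\pi'(j)$ after it. Use the trinomial ring (compare [17])
$$\mathbb C[t][x_j,y_j,h_i,z_b]\big/\big(x_jy_j-(1-t)h_{\pi(j)}-t\,h_{\pi'(j)}\big).$$
The generators have degrees $\alpha_j,\beta_j,H,D_b$, where $b$ runs over the points off the strings. The monomials divisible by no $x_jy_j$ form a $\mathbb C[t]$-basis.

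At $t=0$, send $x_j$, $y_j$, $h_i$ to the evident products of variables along the strings. A monomial of $S(\mathbf D)$ of degree $L\in\sigma$ has convex exponents along each string. Their increments and minima determine a unique basis monomial mapping to it. So the map is an isomorphism in these degrees. The same holds at $t=1$.

For a Cremona move, take the family $\mathcal S$ of Lemma 3.3. Put
$$\mathcal R_L=\bigoplus H^0(\mathcal S,F)\,z^f,$$
summing over $F\in\operatorname{Pic}S$ and monomials $z^f$ in the variables off $B$ with $\iota(F)+\deg z^f=L$. Both $F$ and $gF$ are positive on the $(-2)$-curves, so Lemma 3.3 gives freeness and base change.

In both cases the two Hilbert functions agree on $\sigma$, where the first is a polynomial. By (F1), $\sigma$ lies in a single chamber of $\mathbf D'$. Kawasaki's formula [16] writes the Hilbert function on this chamber as a sum of distinct characters times nonzero polynomials. There is one term for each element of the quotienting torus that fixes a semistable point. Hence only the identity occurs, and $X'$ is smooth.

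By Poincaré duality on $X$, no nonzero directional derivative of the volume polynomial vanishes identically. So every member of $\mathbf D'$ is a nonempty toric divisor. Their sum is $c_1\in\overline\sigma$, which is therefore nef on $X'$.

Finally restrict the grading to a closed rational polyhedral subcone of full dimension. The resulting algebra is finitely generated by Nakayama's lemma. For an interior $L_0$, the scheme $\operatorname{Proj}\bigoplus_k\mathcal R_{kL_0}$ is flat with fibres $X$ and $X'$. The modules $\bigoplus_k\mathcal R_{L+kL_0}$ give line bundles identifying their Picard groups. Now spread out over the curve. The smooth weak Fano fibres form an open set. ∎

**Lemma 3.5.** *Under a mutation, a point off the strings remains a vertex, an edge point or a deep point, as it was before.*

*Proof.* The point $b$ fails to be a vertex exactly when some real class $d$ has $c_1\cdot d=0$, $d_b<0$ and all other coordinates non-negative. By adding the $C_{jk}$ we can change the numbers $\beta_j\cdot d$ arbitrarily, keeping their sum. So the inequalities on the strings can be met exactly when $H\cdot d\geq 0$ and $0\le\sum_j\beta_j\cdot d\le l\,H\cdot d$. This does not depend on the distribution of the steps. Edge points and deep points are distinguished by whether $D_b\in E$. ∎

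## 4 The symmetrized volume

From now on we identify the cohomology rings by $\varphi$ and assume condition (2). Primes refer to $X'$. Note that $E=E'$.

**Proposition 4.1.** *$V=V'$ on all of $H^2(X;\mathbb R)$.*

*Proof.* **Step 1: continuation of the central charge.** For $t\in\mathbb C^{\mathcal A}$, put $c_b(t)=e^{-t_b}$ at the nodes. On a long edge define
$$\sum_ic_{b_i}(t)\zeta^i=e^{-t_{b_0}}\prod_{i=1}^l\big(1+e^{t_{b_{i-1}}-t_{b_i}}\zeta\big).$$
These functions are $W$-invariant. Near the large radius limit, this factorization gives $\log c_b+g_b=-t_b$ unless $b$ is deep. The mirror map becomes
$$\tau=[t]-\sum_{b\text{ deep}}g_b(c(t))D_b.\tag{4.1}$$

Let $\mathcal U$ be the open polyhedral cone on which $(w\omega)\cdot d>0$ for all $w\in W$, all deep $b$ and all $d\in\Omega_b$. It suffices to check these inequalities on $\omega^+$. The cone contains the Kähler cone and is invariant under $W$ and $\mathbb Rc_1$.

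If $\omega\in\mathcal U$ and $b$ is deep, Farkas' lemma gives a lift of $\omega^+$ that vanishes at $b$ and is positive on the rest of $F(b)$. So $g_b(c(t))$ is exponentially small as $\operatorname{Re}t\to\infty$ in a compact set of directions in $\mathcal U$. There (4.1) is invertible, with $[t]=\tau+o(1)$.

If $\operatorname{Im}t$ is small, then $|\arg c_b|<\pi/4$ and $Z(c(t))$ converges. This continues $\mathcal Z$ analytically. Substituting $z=e^{-sm}$ and using dominated convergence, as in the tropical asymptotics of [1], we get
$$\lim_{s\to\infty}s^{-n}\mathcal Z(s\omega+i\theta)=V(\omega)\qquad(\omega\in\mathcal U,\ \theta\text{ small}).\tag{4.2}$$
Since $\mathcal Z=\mathcal Z'$, it follows that $V=V'$ on the nonempty convex set $\mathcal U\cap\mathcal U'$.

**Step 2: the facets of $\mathcal U$.** Let $\omega_0$ be a general point of a facet, with inner normal $\gamma$. Put $r=\omega\cdot\gamma$. Coroots of $X$ and $X'$ annihilate $E$, whereas $\gamma$ does not. After replacing both lists by Weyl translates, we may therefore assume that $\omega_0$ is strictly dominant for both.

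Add a large multiple of $c_1$ to $\omega_0$. The normal fans of $\Delta(\omega_0)$ and $\Delta'(\omega_0)$ then refine the face fans of $P$ and $P'$.

Now $\gamma\in\Omega_b$ for one deep point $b$. It expresses $b$ as an interior point of a $p$-simplex in the subdivision of $F(b)$ given by $\omega_0$. Every other point of $\mathcal A$ spans a ray of the normal fan. By (F2), the Hessian of $\operatorname{vol}_+$ at $\omega_0$ has kernel $\mathbb RD_b$ if $p\ge2$, and is nondegenerate if $p=1$.

We claim that $\omega_0\notin\mathcal U'$. Suppose otherwise. Then $\operatorname{vol}'_+=\operatorname{vol}_+$, and every point of $\mathcal A'$ spans a ray of the normal fan of $\Delta'(\omega_0)$. So (F2) forces $p=1$. The simplex contains no other lattice point, hence we may take
$$\gamma=\epsilon_a-2\epsilon_b+\epsilon_{a'}.$$
Put $\rho(\omega)=\omega+rD_b$. We show that
$$\operatorname{vol}'_-=\operatorname{vol}_+\circ\rho.\tag{4.3}$$

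Replace $c_b(t)$ by $e^{-t_b}+c_ac_{a'}e^{t_b}$, keeping the other coefficients. With $\zeta=z^{a-b}$, $A=c_ae^{t_b}$ and $A'=c_{a'}e^{t_b}$, the polynomial of the face $F(b)$ becomes
$$e^{-t_b}z^b\big((1+A\zeta)(1+A'/\zeta)+f\big),$$
where $f$ collects the remaining terms. For $|AA'|\ll1$, the correction in (4.1) for $b$ is now the constant term of
$$\log\Big(1+\frac{f}{(1+A\zeta)(1+A'/\zeta)}\Big).\tag{4.4}$$

Choose a lift of $\omega_0$ that vanishes at $a,b,a'$ and is positive elsewhere on $F(b)$. Let $\operatorname{Re}t=s\omega$ with $\omega$ within $\delta$ of this lift. Let $\operatorname{Im}t$ be near a small $\theta$ with $\theta\cdot\gamma\ne0$. Then $\arg(AA')$ stays away from $0$.

We can therefore choose a $\zeta$-contour separating $\{0,-A'\}$ from $\{-1/A,\infty\}$ on which both factors in (4.4) are bounded away from zero. It can be taken with $\log|\zeta|=O(\delta s)$ and with logarithmic length $O(s)$. Keep the other torus coordinates on the unit circle. For small $\delta$, the function $f$ is exponentially small on this cycle. Thus the correction continues across $r=0$ and stays $o(1)$. The series for the other deep points converge on both sides.

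So $\mathcal Z$ continues across the wall. For $r<0$ the new coefficient $c_b$ has size $e^{-s(\omega_b+r)}$, and the limit in (4.2) is $\operatorname{vol}_+(\rho\omega)$. Comparison with $X'$ gives (4.3).

We now compute the jump in (4.3). Let $Y$ be the simplicial toric variety of $\Delta(\omega_0)$, with volume polynomial $v_0$. The inequality for $b$ cuts off a wedge, so
$$\operatorname{vol}_+(\omega)=v_0(\omega)-\iint_{x,x'\ge0,\ x+x'\le r}(\partial_a\partial_{a'}v_0)(\omega-xD_a-x'D_{a'})\,dx\,dx'.$$
The reflection $\rho$ fixes the arguments of $v_0$ and negates $r$. Hence
$$\operatorname{vol}_+-\operatorname{vol}_+\circ\rho=\frac{r^3}{3(n-3)!}\,D_aD_{a'}(D_a+D_{a'})\,\omega^{n-3}+O(r^4),\tag{4.5}$$
with intersections taken on $Y$.

Let $k=\dim F(b)\ge2$. Then $D_aD_{a'}c_1^{n-k}=0$. Write $D_a+D_{a'}=c_1-\sum_{b'\ne a,a'}D_{b'}$ and evaluate at $\omega_0+xc_1$. The leading term in $x$ is a positive multiple of
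$$-x^{n-k-1}\sum_{b'\ne a,a'}D_aD_{a'}D_{b'}\,c_1^{n-k-1}\omega_0^{k-2}.$$
Each summand is non-negative. One is positive, since the segment $[a,a']$ lies in a triangle of the subdivision of $F(b)$. So we may assume that the coefficient in (4.5) is negative. This is the sign familiar from the Weyl reflections of Calabi–Yau threefolds [23].

Apply (F1) to $X'$. The class $\gamma$ has four nonzero coordinates, with sum zero and negative product. Thus one point of $\mathcal A'$ is a convex combination of three others, and at $\omega_0$ its inequality is redundant. This is a contradiction. The claim follows, and by symmetry $\mathcal U=\mathcal U'$.

**Step 3: the exterior of $\mathcal U$.** On the facet in Step 2, the derivative of $V$ along $D_b$ vanishes, since it is the volume of a degenerate facet of $\Delta(\omega)$. The description of the Hessian shows that $\mathbb RD_b$ is the only line with this property.

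Every deep point occurs for some facet: start from a general Kähler class and move along $D_b$. Hence $X$ and $X'$ have the same deep classes. Lowering $\omega^+$ to its convex hull at the deep points gives
$$V(\omega)=\max\Big\{V(\omega')\ \Big|\ \omega'=\omega-\sum_{b\text{ deep}}t_bD_b\in\overline{\mathcal U},\ t_b\ge0\Big\}.$$
The same formula holds for $V'$. ∎

## 5 Poles of the Laplace transform

### 5.1 The transform of a graph

For induction we allow any finite graph without loops or multiple edges, whose edges are subdivided into at least two steps. Write $\Gamma$ also for its set of points, and define $W$ and the coroots as before. Deleting a node $x$ shortens its edges; we discard those of length one and call the result $\Gamma\setminus x$.

Put
$$\mathcal K=\{\omega\in\mathbb R^\Gamma\mid w\omega\ge0\text{ for all }w\in W\}.$$
For a node $x$, let $O_x=W\epsilon_x$. Its elements are the indicator functions of the sets formed by $x$ and, on each edge at $x$, an initial segment omitting the other end.

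These vectors generate $\mathcal K$. Indeed, a non-negative function convex along the edges is a sum of functions which decrease away from one node and vanish at the others. Each of these is a non-negative combination of its level sets.

Regard the generators as linear forms in a dual variable $\lambda$, and let $u_x$ be the average of $O_x$. Triangulating $\mathcal K$ gives
$$T_\Gamma(\lambda):=\int_{\mathcal K}e^{-\lambda\cdot\omega}d\omega=\frac{Q_\Gamma(\lambda)}{\prod_x\prod_{\xi\in O_x}\xi(\lambda)}$$
with $Q_\Gamma$ a polynomial. Both functions are multiplicative over connected components. If $\lambda$ is $W$-invariant and all $u_x(\lambda)>0$, then $Q_\Gamma(\lambda)>0$.

We need three formulas. First, the quotient of $\mathcal K$ by $\mathbb R\epsilon_x$ is the cone of $\Gamma\setminus x$. Taking a residue gives
$$Q_\Gamma|_{\lambda_x=0}=Q_{\Gamma\setminus x}\prod\xi,\tag{5.1}$$
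where $\xi$ runs over the generators other than $\epsilon_x$ that do not restrict to generators of $\Gamma\setminus x$. Second, integrating over the increments of a single edge gives
$$T_\Gamma=H^{l-1}\Big/\prod_j\alpha_j\beta_j,\tag{5.2}$$
with $H,\alpha_j,\beta_j$ as in Section 3.1. Third, let $\Gamma^\circ$ be obtained by discarding an edge of length $2$ and keeping its midpoint as an isolated node. Integrating over the midpoint gives
$$T_\Gamma=T_{\Gamma^\circ}+sT_{\Gamma^\circ},\tag{5.3}$$
where $s$ is the reflection of that edge.

**Lemma 5.1.** *Let $\Gamma$ be connected with at least one edge, and let $\Lambda$ be the span of its coroots. Suppose that all coordinates of $\lambda$ are positive, except possibly at one node $x$. If $Q_\Gamma$ vanishes on $\lambda+\Lambda$, then one of the following holds:*

1. *$\Gamma$ is a single edge and $H(\lambda)=0$;*
2. *$u_x(\lambda)=0$, and $x$ lies on at least two edges, all of length $2$.*

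*Proof.* We use induction on the number of points. By (5.2) we may assume that $\Gamma$ is not a single edge. We have $u_y(\lambda)>0$ for $y\ne x$, so averaging over $W$ shows that $u_x(\lambda)\le0$.

Move $\lambda$ within $\lambda+\Lambda$ so that its coordinates at the edge points are small and positive. Then add a positive multiple of the first coroot of one edge at $x$, making $\lambda_x=0$. On $\Gamma\setminus x$, only the coordinate at the neighbour $b$ of $x$ on this edge can fail to be positive.

The point $b$ is a leaf or isolated in $\Gamma\setminus x$. If its component is a single edge, then $x$ has a second edge. Adding a small multiple of the difference of their first coroots, we arrange $H\ne0$ on that component. By induction, $Q_{\Gamma\setminus x}$ does not vanish identically on $(\lambda+\Lambda)\cap\{\lambda_x=0\}$.

Hence some factor $\xi$ in (5.1) is proportional to $\epsilon_x$ on $\lambda+\Lambda$. The linear part of a generator involves exactly the edges at its node, so $\xi\in O_x$. Proportionality then forces all edges at $x$ to have length $2$, with $\xi=-\epsilon_x$ and $u_x(\lambda)=0$. If there is only one such edge, $\xi$ restricts to the generator $\epsilon_b$ and is not a factor in (5.1). ∎

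### 5.2 Cancellation

Return to the graph of $X$. The function $V$ is the density of the push-forward of Lebesgue measure on $\mathcal K$. Its Laplace transform $T$ is therefore the restriction of $T_\Gamma$ to $\mathbb L_{\mathbb R}$. All divisibility statements below refer to this restriction.

Call $X$ *reduced* if no long edge $e$ has class sum $H_e$ equal to some $D_b$. An end $y$ of a long edge is *silent* if $D_y$ divides $Q_\Gamma$.

**Lemma 5.2.** *Let $X$ be reduced and $y$ silent. Then $y$ is a leaf of $\Gamma$, on an edge $x,b_1,b_2,y$ of length $3$. The node $x$ has further edges, all of length $2$, with midpoints $p_i$, and*
$$D_y=2D_x+D_{b_1}+\sum_iD_{p_i}.$$
*In particular, $D_y$ is a sum of two elements of $O_x$.*

*Proof.* Let $e$ be an edge at $y$, of length $l$ and with other end $x$. The numerators of components not containing $y$ are polynomials in classes fixed by the reflections of $e$. So $D_y$ divides the numerator of its own component, which by (5.2) is not a single edge.

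No other generator of this component is proportional to $D_y$. As in Lemma 5.1, the ratio would be $-1$, but both classes are effective. By (5.1), $Q_{\Gamma\setminus y}$ vanishes on $D_y^\perp$.

Take any $\lambda\in\mathbb L_{\mathbb R}$ with positive coordinates. Subtract a multiple of the coroot comparing the first and last steps of $e$, making $\lambda_y=0$. Only $\lambda_x$ can now fail to be positive on $\Gamma\setminus y$. Such points fill an open subset of $D_y^\perp$. Apply Lemma 5.1 to the component $\Gamma_1$ of $x$ in $\Gamma\setminus y$. We obtain $\kappa>0$ such that either
$$w=1_{\Gamma_1}-\kappa\epsilon_y\qquad\text{or}\qquad w=2u_x-\kappa\epsilon_y$$
is a linear function on $\mathcal A$. Here $u_x$ is computed in $\Gamma_1$.

In the first case $\Gamma_1$ is a single edge. Linearity along $e$ forces $l=2$ and $\kappa=1$, so $X$ is not reduced.

In the second case every edge at $y$ must end at $x$, so $y$ is a leaf. The values of $w$ along $e$ are $(-1,0,1,2)$ or $(-2,0,2)$. The former gives the statement. In the latter, let $p$ be the midpoint of $e$ and $p_1$ that of another edge at $x$. Then $p+p_1-x$ is a lattice point of $P$ on which $w=-1$. But $w$ does not take this value on $\mathcal A$. ∎

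**Lemma 5.3.** *Let $X$ be reduced and $y$ an isolated node. Let $\Gamma_1$ be a component that is a single edge, a path with lengths $(3,2)$, a path with three edges, or a $4$-cycle. Then $D_y$ does not divide $Q_{\Gamma_1}$.*

*Proof.* If $y$ is deep, there is a relation vanishing at $y$ and positive elsewhere. Its $W$-average proves the claim. So let $y$ be a vertex.

Suppose that $\Gamma_1$ is an edge $e=(b_0,\dots,b_l)$ and $H_e=\kappa D_y$. Then $\kappa\ge2$ is an integer and $w=1_e-\kappa\epsilon_y\in M$. Since $w$ is primitive, every maximal cone meets $e$.

Take a maximal cone over a facet not containing $e$. It contains just one point of $e$, an end, say $b_0$. The cone across the wall opposite $b_0$ contains some $b_j$. We have $j=l$, since otherwise both cones would lie over a facet containing $e$. Applying $w$ to the wall relation $b_0+b_l+\sum a_bb=0$ gives $\kappa a_y=2$, so $a_y=1$. Then $b_0,b_l$ belong to a basis of $N$, contradicting $l\ge2$.

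In the other cases consider two edges at a node $x$, of lengths $l,l'$ and with first points $b,b'$. The point $p=b+b'-x$ is the midpoint of their second points. As $\Gamma_1$ has no triangle, $p$ is the origin or is deep. This gives a relation with zero coordinate at $y$. On it, the averages $u$ at the two far ends and at $x$ are
$$1/l,\qquad 1/l',\qquad 1-1/l-1/l',$$
and those at the other nodes of $\Gamma_1$ vanish. Sum over all such corners and average over $W$. In the listed graphs all the $u$'s become positive, so $Q_{\Gamma_1}>0$ at a point of $D_y^\perp$. ∎

## 6 Comparison of root systems

In this section $X$ and $X'$ are reduced. By Proposition 4.1, the group $G=\langle W,W'\rangle$ preserves $V$. It preserves a lattice and the strictly convex polyhedral cone $\operatorname{supp}V$, so it is finite. Its root system is $\widehat R=G(R\cup R')$.

Let $\Pi$ be the multiset of primitive effective classes defining the poles of $T$, counted with order. It is obtained from $\bigsqcup_xO_x$ by removing the silent orbits and the classes of some isolated nodes. The same description holds for $X'$. Thus $\Pi$ is $G$-invariant and pairs with every coroot of $\widehat R$ in $\{0,\pm1\}$.

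### 6.1 Minuscule orbits

Fix an irreducible component $\Phi$ of $\widehat R$, with Weyl group $G_\Phi$. Put $R_\Phi=R\cap\Phi$ and write $W=W_\Phi\times W^\perp$.

The poles moved by $G_\Phi$ split into orbits of $G_\Phi\times W^\perp$. Each has the form $\mu\times Y$, where $\mu$ is a minuscule orbit of weights of $\Phi$ and $Y$ is a $W^\perp$-orbit. Let $\mathcal M$ be the multiset of the $\mu$'s. The $W_\Phi$-orbits in $\mathcal M$ correspond to nodes of $X$, and they obey the following rules.

**(R1)** An edge in $\Phi$ moves exactly two of these orbits, one with standard and one with dual weights for its symmetric group. The only exception is an edge with a silent end, which has length $3$ and moves one orbit.

**(R2)** Two edges never move the same pair of orbits.

**(R3)** Suppose that $\mu$ contains more than one $W_\Phi$-orbit. An edge outside $\Phi$ that moves $\mu\times Y$ acts in the same way on all of them. So there are exactly two, the edge has length $2$ and joins the corresponding nodes, and $|Y|=2$. We call it a *rung*.

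Assume now that every $\mu$ contains more than one $W_\Phi$-orbit. Let $B\subset\mathcal A$ consist of the nodes corresponding to these orbits, together with their edges. It is a union of components of $\Gamma$.

By Lemma 5.2, a class $D_y$ with $y\notin B$ is fixed by $G_\Phi$, unless $y$ is an isolated node whose pole has been cancelled. Call $y$ *stray* if $y\notin B$ and $D_y$ is not fixed. Then
$$T=T_B\cdot\prod_{y\text{ stray}}D_y^{-1}\cdot(\text{a function of }G_\Phi\text{-fixed classes}),\tag{6.1}$$
and the product of the stray classes divides $Q_B$. If there are no stray nodes, all coroots of $\Phi$ are supported in $B$.

**Lemma 6.1.** *There are no stray nodes in either of the following cases:*

1. *each component of $B$ is a node or is listed in Lemma 5.3;*
2. *$R_\Phi\ne\varnothing$ and $T_B$ is $G_\Phi$-invariant.*

*Proof.* The first case is Lemma 5.3. In the second, (6.1) shows that $G_\Phi$ permutes the stray classes. A nontrivial $G_\Phi$-orbit contains an element moved by any given root. But $W$ fixes the classes of isolated nodes. ∎

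Call $\Phi$ *linear* if it has type $\mathsf A$ and only the standard and dual orbits occur in $\mathcal M$. This depends only on $\Pi$. If $R_\Phi$ is empty, then $R'_\Phi=\Phi$ comes from a single edge, so $\Phi$ is linear. Thus for nonlinear $\Phi$ both $R_\Phi$ and $R'_\Phi$ are nonempty and proper.

### 6.2 Nonlinear components

**Lemma 6.2.** *A nonlinear component has no edge with a silent end, and appears in the following table. In each row, a subsystem of the indicated type is unique up to $G_\Phi$.*

| $\Phi$ | $\mathcal M$ | $R_\Phi$ |
|---|---|---|
| $\mathsf A_3$ | $\Lambda^2$ and standard (or dual) | $2\mathsf A_1$ |
| $\mathsf A_4$ | $\Lambda^2$ (or dual) | $2\mathsf A_1$ |
| $\mathsf A_5$ | $\Lambda^2$ (or dual) | $3\mathsf A_1$ |
| $\mathsf D_4$ | two different orbits of size $8$ | $4\mathsf A_1$ |
| $\mathsf D_5$ | half-spin | $4\mathsf A_1$ or $\mathsf A_2+2\mathsf A_1$ |
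| $\mathsf D_6$ | half-spin | $6\mathsf A_1$ |
| $\mathsf E_6$ | size $27$ | $3\mathsf A_2$ |

*Proof.* On a minuscule orbit other than the standard and dual orbits of type $\mathsf A$, every $\mathsf A_2$ has both standard and dual weights. So there are no silent ends, and each edge moves exactly two orbits. Types $\mathsf E_8,\mathsf F_4,\mathsf G_2$ have no minuscule orbit.

In types $\mathsf C$ and $\mathsf D$, a subsystem divides the coordinates into blocks. After sign changes, a block is of type $\mathsf A$ (singletons included) or of type $\mathsf D$, or in type $\mathsf C$ contains a long root. Only the $\mathsf D$-blocks of size $2$ or $3$ can occur, as $R_\Phi$ is a sum of systems of type $\mathsf A$.

*The vector case.* Suppose that $\mathcal M$ is the single orbit $\{\pm e_i\}$ of $\mathsf C_k$ or $\mathsf D_k$, including $\mathsf D_3=\mathsf A_3$, and that all blocks have type $\mathsf A$. There are no rungs, by (R2) and (R3). So $B$ consists of single edges and nodes, and nothing is stray. The functional dual to $e_1$ lies in the span of the coroots and has coordinates $\epsilon_b-\epsilon_{b'}$ with $b\ne b'$. This is not a relation, so this case is impossible.

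*Type $\mathsf C_k$, $k\ge2$.* One of the two manifolds has a root $\pm e_i\pm e_j$. Rules (R1) and (R2) exclude $\mathsf D$-blocks for it. An $\mathsf A$-block then forces $|\mathcal M|=1$, which excludes long roots. This is the vector case.

*Type $\mathsf B_k$, $k\ge3$.* One manifold has a short root, which moves every spin weight. So there are just two orbits in all, and by (R2) there is no other edge. This forces $2^k\le4$, which is false.

*Type $\mathsf A_{m-1}$.* Up to duality, $\mathcal M$ contains $\Lambda^k$ with $2\le k\le m/2$. The subsystem $R_\Phi$ is a partition of $m$, whose parts are at most $3$ by (R1).

If there is a part of size $3$, its complement must be a single part. The partition $(3,1)$ is the vector case, $(3,2)$ violates (R1), and $(3,3)$ with $k=3$ violates (R2). For $(3,3)$ with $k=2$, the graph $B$ is a path $y,x,y'$ with lengths $(3,3)$. The identity
$$(e_1+e_2)+(e_4+e_5)=(e_1+e_4)+(e_2+e_5)$$
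gives $w\in M$ supported on $B$, with values $1,-2,1$ at these nodes. Then $[y,y']$ is an edge of $P$ of length divisible by $3$. This is impossible, since $y$ is a leaf.

Suppose that all parts are at most $2$. A part of size $2$ moves at least as many orbits as there are other parts, so there are at most three parts. The partition $(2,1,1)$ is the vector case, and $(2,2,2)$ with $k=3$ violates (R1). The remaining cases are the first three rows.

*Type $\mathsf D_k$, $k\ge4$.* Consider half-spin weights. An $\mathsf A$-block of size $m$ has $m+1$ orbits on its sign vectors. A $\mathsf D$-block has two, distinguished by parity. Let $\nu$ be the product of these numbers over the blocks other than a given one. An edge in that block moves $\nu$ orbits if the block has size $3$, and at least $\lfloor\nu/2\rfloor$ if it has size $2$.

First suppose that $\mathcal M$ contains the vector orbit, as we may when $k=4$ by triality. A $\mathsf D_3$-block violates (R1), and an $\mathsf A$-block of size at least $2$ gives the vector case. Otherwise there is a $\mathsf D_2$-block, and $\mathcal M$ also contains a half-spin orbit, in which its edges move one orbit each. This forces the blocks $\mathsf D_2,\mathsf D_2$, giving the fourth row.

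Now let $k\ge5$, with only half-spin orbits. Blocks of size at least $4$ violate (R1). A block of size $3$ has $\nu=2$, so its complement is $\mathsf D_2$ or $\mathsf D_3$. Of these four cases, (R1) and (R2) leave only $\mathsf A_2+\mathsf D_2$. If all blocks have size at most $2$, a block of size $2$ has $\nu\le5$. This leaves two $\mathsf D_2$-blocks and a singleton, or three $\mathsf D_2$-blocks.

*Types $\mathsf E_6,\mathsf E_7$.* An $\mathsf A_3$ lies in a $\mathsf D_4$ and has weights $\Lambda^2$, so it is excluded. The weights moved by an $\mathsf A_2$ are
$$(3,\bar3,1)+(\bar3,1,3)\ \text{ under }3\mathsf A_2\subset\mathsf E_6,\qquad(3,6)+(\bar3,\bar6)\ \text{ under }\mathsf A_2+\mathsf A_5\subset\mathsf E_7.$$
Rule (R1) forces $3\mathsf A_2$ in the first case and the excluded $\mathsf A_5$ in the second. The weights moved by an $\mathsf A_1$ are $(2,6)$ under $\mathsf A_1+\mathsf A_5$, or $(2,12)$ under $\mathsf A_1+\mathsf D_6$. A sum of copies of $\mathsf A_1$ has at least three orbits on either.

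Uniqueness up to $G_\Phi$ follows from the block descriptions, and is classical for $3\mathsf A_2\subset\mathsf E_6$. ∎

**Lemma 6.3.** *If $\Phi$ is nonlinear, a sequence of moves replaces $R_\Phi$ by $R'_\Phi$. It changes neither $R\setminus\Phi$ nor the number of vertices of $P$.*

*Proof.* Consider the toric surfaces with the following fan polygons.

| Polygon | Vertices | $K_S^\perp$ | $(-2)$-curves |
|---|---|---|---|
| pentagon | $(1,1),(1,-1),(0,-1),(-1,0),(-1,1)$ | $\mathsf A_4$ | $2\mathsf A_1$ |
| square | $(\pm1,\pm1)$ | $\mathsf D_5$ | $4\mathsf A_1$ |
| trapezoid | $(-1,-1),(2,-1),(0,1),(-1,1)$ | $\mathsf D_5$ | $\mathsf A_2+2\mathsf A_1$ |
| triangle | $(-1,-1),(2,-1),(-1,2)$ | $\mathsf E_6$ | $3\mathsf A_2$ |

Their exceptional classes form the minuscule orbits of sizes $10,16,16,27$, and the vertices correspond to the dominant ones. Restricting the first two to $\mathsf A_3$ and $\mathsf D_4$ gives the first and fourth rows of Lemma 6.2.

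Put $\Psi=\Phi$, except in types $\mathsf A_5$ and $\mathsf D_6$. In type $\mathsf A_5$, let $\Psi$ be the $\mathsf A_3$ on any two of the three parts. In type $\mathsf D_6$, let it be the $\mathsf D_4$ on any two of the three blocks. The remaining edges in $R_\Phi$ are then rungs for $\Psi$. Every root of $\Phi$ lies in some such $\Psi$.

In each case the weights moved by $\Psi$, with the subsystem $R\cap\Psi$, match the exceptional classes and $(-2)$-curves of one of these surfaces $S$. The space $\operatorname{Pic}(S)_{\mathbb Q}$ is the direct sum of the span of $\Psi$ and one line for the centre of each orbit. So the matching extends to an equivariant linear map $\iota\colon\operatorname{Pic}(S)_{\mathbb Q}\to H^2(X;\mathbb Q)$. Where there is a rung, we use the dominant element of $Y$.

This map sends the toric divisors of $S$ to classes $D_b$. The linear equivalences on $S$ therefore give two elements of $M$, which define the projection of a slice.

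By Lemma 3.3, $T_S$ is invariant under the Weyl group of $\Psi$. Formula (5.3), applied to the rungs, shows the same for $T_B$. Hence $T_B$ is $G_\Phi$-invariant, and nothing is stray by Lemma 6.1. It follows that the coroots of $\Psi$ are supported on the slice. In other words, these roots of $S$ lift.

Thus each reflection in $\Phi$, followed by the element of $W$ that makes $\eta$ dominant again, is a Cremona move. Composing such moves, we can replace $R_\Phi$ by any $G_\Phi$-conjugate.

Only type $\mathsf D_5$ has two classes of subsystems. There all roots lift, so the parallel sides of the square or trapezoid form a parallel family. A mutation exchanges their lengths $(2,2)$ and $(3,1)$, and hence the two classes. By Lemma 3.5 it preserves the other roots and the number of vertices. ∎

### 6.3 Linear components

**Lemma 6.4.** *If $\Phi$ is linear and $R_\Phi\ne\Phi$, then $X$ has a parallel family with $\Phi=\{\alpha_j-\alpha_k\mid j\ne k\}$. The families for different components are disjoint.*

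*Proof.* Write $\Phi=\mathsf A_{l-1}$, with standard weights $e_1,\dots,e_l$ of sum zero. The subsystem $R_\Phi$ partitions the indices into at least two parts.

**Case 1: $R_\Phi\ne\varnothing$, and both standard and dual weights occur.** By (R1), $\mathcal M$ has one orbit of each kind. Let $\alpha_j=e_j+y_+$ and $\beta_j=-e_j+y_-$ be the corresponding poles, where $y_\pm$ are the dominant elements of the two sets $Y$. Each part gives a string with class sum $H=y_++y_-$.

Without rungs, (5.2) shows that $T_B$ is a power of $H$ divided by $\prod\alpha_j\beta_j$. This is $G_\Phi$-invariant, and by (5.3) invariance persists with rungs. So nothing is stray, the coroots satisfy (3.1), and the strings are parallel.

**Case 2: $R_\Phi\ne\varnothing$, and only standard weights occur (up to duality).** We show that this is impossible. By (R1), $|\mathcal M|\le2$.

If $|\mathcal M|=1$, every edge in $\Phi$ has a silent end. Lemma 5.2 provides a rung, so $B$ is a path with lengths $(3,2)$ or $(3,2,3)$.

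If $|\mathcal M|=2$, all parts have size at most $2$. Then $B$ is one of the following: a union of single edges and nodes; a path with three edges; a $4$-cycle; a path with lengths $(2,2)$ together with a node.

Take the coroot $C$ equal to $1$ on the last index of a nontrivial part and to $-1$ on the last index of another part. Its coordinates on $B$ have the form $\epsilon_b-\epsilon_{b'}$ or $\epsilon_b-\epsilon_{b'}-\epsilon_{b''}$. Neither is a relation with $c_1\cdot C=0$. So there is a stray node $y$, and by Lemma 6.1 we are in the last case.

Here $l=3$, and the path consists of the edge for the part $\{1,2\}$ and a rung. Let $u,u_0,u'$ be the averages at its three nodes, in this order. Let $2a$ and $2a'$ be the roots of the two edges. Formulas (5.2) and (5.3) give
$$Q_B=2uu'u_0+(u+u'+u_0)u_0^2-(u+u_0-u')a^2-(u'+u_0-u)a'^2.$$
The $W$-invariant factor $D_y$ divides the coefficients of $a^2$ and $a'^2$. So $D_y$ and $u-u'$ are multiples of $u_0$. On $C$, the values of $u,u_0,u'$ are $\frac12,\frac12,-1$, whence $u-u'=3u_0$. Thus
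$$Q_B=u_0q,\qquad q=2uu'+(u+u'+u_0)u_0-4a^2+2a'^2.$$
The polynomial $q$ has no $W$-invariant linear factor, so $y$ is the only stray node. By (6.1), $q$ is $G_\Phi$-invariant.

On the plane spanned by the coroots of $\Phi$, write $(e_1,e_2,e_3)=(m+a,m-a,-2m)$. There $q=-4m^2-4a^2$. This is not a multiple of $\sum e_j^2=6m^2+2a^2$, a contradiction.

**Case 3: $R_\Phi=\varnothing$.** Then $\Phi$ comes from a single edge $e'$ of $X'$. Let $\Gamma'_1$ be its component in $\Gamma'$. We show in three steps that $\Gamma'_1=e'$ and that its poles are classes of isolated nodes of $X$.

First let $e''$ be an edge adjacent to $e'$, belonging to a component $\Phi_1$. Suppose that $R_{\Phi_1}\ne\varnothing$. An edge of $X$ in $\Phi_1$ then moves a pole that is also moved by $\Phi$, so it is a rung. As $\Phi_1$ is simply laced, all poles moved by $\Phi_1$ are moved by $\Phi$. Hence the end of $e''$ not on $e'$ is silent. Then $\Phi_1$ is linear of rank at least $2$, has only standard weights, and contains an edge of $X$ of length $2$. This is Case 2, which is impossible. So $R_{\Phi_1}=\varnothing$. By connectedness, the same holds for every edge of $\Gamma_1'$.

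Second, suppose that an edge $f$ of $X$, in a component $\Phi_1$, moves a pole moved by $e'$. It is a rung. An edge of $X'$ in $\Phi_1$ would be adjacent to $e'$, so by the first step there is none. By (R3) applied to $X'$, the edge $e'$ is also a rung. Thus $e'$ and $f$ move the same four poles, and $B=f$. Nothing is stray, and the coroot of $e'$ has coordinates $\pm(1,0,-1)$ on $f$. This is not a relation. The argument applies to every edge of $\Gamma_1'$. So all poles of $\Gamma'_1$ are classes of isolated nodes of $X$, and there are no stray nodes.

Third, it follows from (6.1) that the product of $T$ with the poles of $\Gamma'_1$ is constant along the coroots of $\Gamma_1'$. On $X'$ this says that $Q_{\Gamma'_1}$, divided by the silent generators, is constant along them. It is positive at a $W'$-invariant relation $\lambda$ with positive coordinates.

Suppose that $\Gamma'_1$ has two edges meeting at $x$. By Lemma 5.2, one of them, $e_1$, has no silent end. Let $\xi$ be the indicator function of $e_1\setminus x$. It is a generator that appears as a factor in (5.1). Move $\lambda$ along the coroots of the two edges to a general point with $\lambda_x=\xi(\lambda)=0$. There $Q_{\Gamma'_1}$ vanishes.

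The silent generators do not vanish at this point. The only one constrained by the two equations is the indicator function of the second edge minus $x$. It equals a positive $W'$-invariant quantity there, since the sum of $\epsilon_x$, $\xi$ and this generator is fixed by the reflections of both edges. This contradicts constancy.

So $\Gamma'_1=e'$. Its poles $\alpha_j,\beta_j$ are the classes of $2l$ isolated nodes of $X$, and its coroots satisfy (3.1). These nodes form a parallel family of strings of length one.

Finally we check disjointness. In Case 3 no other component moves the poles of the family. In Case 1 the other components permute the sets $Y$, which have at most two elements. A component moving such a set is the rank one system of a rung, and so lies in $R$. ∎

## 7 Proof of the main theorem

*Proof of Theorem 1.1.* **(1) ⇒ (2).** Chern classes and Gromov–Witten invariants are symplectic invariants.

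**(2) ⇒ (3).** Fix any generic class $\eta$ that is Kähler on both manifolds. Moves are reversible, and they preserve condition (2) by Proposition 3.4. Replace $X$ and $X'$, by moves, so that their fan polytopes have as many vertices as possible. Subject to this, make $|G|$ as small as possible.

Both manifolds are then reduced. Indeed, if $H_e=D_b$, then $e$ and $\{b\}$ form a parallel family. Moving one step from $e$ to $b$ would add a vertex, by Lemma 3.5.

By Lemma 6.3, a nonlinear component would allow us to decrease $|G|$. So all components are linear. For each component with $R_\Phi\ne\Phi$, mutate the family of Lemma 6.4 so that all its steps lie in one string. These families are disjoint, and (3.1) for one of them is unaffected by mutating another. By Lemma 3.5 we reach $R=\widehat R$. Doing the same for $X'$ gives $R=R'$.

The simple roots now agree, since they are determined by $\eta$. Proposition 4.1 and (2.1) give $\operatorname{vol}=\operatorname{vol}'$. Taking Laplace transforms,
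$$\prod_{b\in\mathcal A}D_b=\prod_{b\in\mathcal A'}D'_b$$
as polynomials on $\mathbb L_{\mathbb R}$. The factors are primitive and lie in a strictly convex cone, so the two lists coincide.

**(3) ⇒ (4).** Proposition 3.4 gives a path of weak Fano manifolds from $X$ to $X'$ with parallel transport $\varphi$. We must keep $[\omega]$ Kähler, although it need not be generic.

Kuranishi spaces of weak Fano manifolds are smooth [20]. On an irreducible base, the Kähler cones are invariant under parallel transport outside countably many proper analytic subsets [7, Theorem 0.9]. So on each Kuranishi space along the path, the open set where $[\omega]$ is Kähler is either empty, or connected and dense. The second alternative holds at $X$, and it propagates along the path by openness of versality. This gives the required chain.

**(4) ⇒ (1).** Choose Kähler forms in the class $[\omega]$ along the chain and apply Moser's theorem. ∎

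Corollary 1.2 follows, since the divisor list and the Kähler class determine the Delzant polytope.

**Example 7.1.** Let $P$ be the tetrahedron with vertices
$$(1,1,1),\quad(1,-1,-1),\quad(-1,1,-1),\quad(-1,-1,1).$$
The other points of $\mathcal A$ are the six midpoints $\pm e_i$ of its edges, so $R=6\mathsf A_1$. Take a generic dominant class $\eta$ close to $c_1$. It induces a unimodular triangulation of $\partial P$, and hence a semi-Fano toric threefold $X$.

The only nonzero linear functions with values in $\{0,\pm1\}$ on $\mathcal A$ are the coordinates and their negatives. Their extreme faces are skew edges. So there is no parallel family.

The kernel of a slice must be a line through a point of $\mathcal A$. A line through a vertex sends the other vertices to non-primitive vectors. The three coordinate axes give slices of square type. In each of them exactly the roots of a subsystem $\mathsf D_4$ lift, and the three subsystems together form $\mathsf D_6$.

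By Theorem 1.1, the semi-Fano toric structures on $(X,\eta)$ are obtained by the action of the Weyl group of $\mathsf D_6$. By (2.1), each is determined by its subsystem $6\mathsf A_1$. Different subsystems give inequivalent structures, because no nontrivial lattice automorphism fixes $\eta$. These subsystems correspond to the partitions of six indices into three pairs. Thus $(X,\eta)$ has exactly $15$ semi-Fano toric structures, and none of them admits a mutation.
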